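\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\usepackage{fullpage}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{keydf}[thm]{Key Definition}
\newenvironment{proof}[1][Proof]{\medskip\noindent{\bf #1.}}{\hfill\rule{.5em}{1em}\bigskip}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\F}{\mathbb F}
\newcommand{\g}{\mathfrak g}
\newcommand{\h}{\mathfrak h}
\newcommand{\p}{\mathfrak p}
\newcommand{\cC}{\mathcal C}
\newcommand{\cF}{\mathcal F}
\newcommand{\om}{\omega}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Sp}{\operatorname{Sp}}

\title{{\bf Special symplectic connections and a K\"ahler identity}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Cahen and Schwachh\"ofer proved that the special symplectic connections are,
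locally, exactly those obtained by reducing a homogeneous parabolic contact
manifold along a transversal symmetry.

We give a short proof of this theorem which treats all real and complex types
at once. The analysis of weights in the original proof, and the theory of normal
Cartan connections and Kostant's theorem in the later proof of \v Cap and
Sala\v c, are replaced by the vanishing of a sum of two squares.
\end{abstract}

\section{Introduction}

A Riemannian metric determines a connection, but a symplectic form does not: the
torsion free connections which preserve it fill an infinite dimensional affine
space. A rigid geometry appears only when the curvature is restricted. Cahen and
Schwachh\"ofer \cite{CS} call such a connection, in dimension at least $4$,
{\em special symplectic} if it is of one of three kinds.

\begin{enumerate}
\item {\bf Bochner flat.} It preserves a pseudo-K\"ahler structure or a pair of
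complementary Lagrangian distributions, and its Bochner tensor is zero
(\cite{Br}).

\item {\bf Ricci type.} Its curvature has no Ricci flat component with respect
to the symplectic group (\cite{BC}).

\item {\bf Special holonomy.} Its holonomy lies in one of the proper, absolutely
irreducible symplectic holonomy groups (\cite{MS}).
\end{enumerate}

Holomorphic connections are admitted as well. Each of these conditions belongs
to a simple Lie algebra $\g$ and expresses the curvature through the bracket of
$\g$; see Key Definition~\ref{df:special}. The main theorem of \cite{CS}
describes all these connections locally, and the purpose of this article is to
prove it in a simpler way.

To state it, let $\F=\R$ or $\C$. Let $\g$ be {\em $2$-gradable}, that is, a
complex simple Lie algebra or a real form of one which contains a long root
vector. Fix a long root vector $E\in\g$. For $v\neq0$ write $[v]=\R^+v$ in the
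real and $[v]=\C^*v$ in the complex case, and let $\cC$ be the orbit of $[E]$
under the adjoint group. Every $a\in\g$ generates a subgroup $T_a=\exp(\F a)$ of
that group and a vector field $a^*$ on $\cC$. If $(\ ,\ )$ is a positive multiple
of the Killing form, then the hyperplanes $\{b^*_{[v]}\mid (b,v)=0\}$ form a
contact structure, to which $a^*$ is transversal on
\[
\cC_a:=\{[v]\in\cC\mid (a,v)>0\}\quad(\F=\R),\qquad
\cC_a:=\{[v]\in\cC\mid (a,v)\neq0\}\quad(\F=\C).
\]
An open set $U\subset\cC_a$ is {\em regular} if the flow lines of $a^*|_U$ are
the fibers of a submersion onto a manifold $M_U=T_a^{loc}\backslash U$. Such sets
cover $\cC_a$, and $M_U$ is symplectic by reduction. The theorem has two halves.

\bigskip\noindent
{\bf Theorem A} (\cite{CS}){\bf :} {\em Let $\g$ be $2$-gradable with
$\dim\g\geq14$. For every $a\in\g$ and every nonempty regular open set
$U\subset\cC_a$, the manifold $M_U$ has a canonical special symplectic
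connection associated to $\g$.}

\bigskip\noindent
{\bf Theorem B} (\cite{CS}){\bf :} {\em Let $\nabla$ be a special symplectic
connection of class $C^4$, associated to $\g$, on a connected real or complex
symplectic manifold $(M,\om)$.
\begin{enumerate}
\item The form $\om$ is the curvature of a connection on a principal bundle
$\hat M\to M$ whose structure group $\hat T$ is one dimensional and possibly
disconnected.
\item For a suitable $a\in\g$, the identity component of $\hat T$ is $T_a$, and
there is a $T_a$-equivariant local diffeomorphism $\hat\imath:\hat M\to\cC_a$.
If $N\subset\hat M$ is open and small enough and $U=\hat\imath(N)$, then the
induced map $\imath:T_a^{loc}\backslash N\to M_U$ is a diffeomorphism which
carries $\nabla$ to the connection of Theorem~A.
\end{enumerate}}

Both halves rest on the equations
\begin{equation}\label{eq:main}
dA+[\sigma,A]=0,\qquad d\sigma+\tfrac12[\sigma,\sigma]=\om\,A
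\end{equation}
for a $\g$-valued function $A$ and a $\g$-valued one form $\sigma$. The
difficulty is to derive them from the curvature condition.

In \cite{CS} this takes three separate algebraic results. A comparison of
Killing forms shows that the curvature determines its parameter. The second
Bianchi identity is solved by a detailed study of weights, with type $C_n$ quoted
from \cite{BC}. A Schur type lemma controls the next derivative. The resulting
system is then checked to be equivalent to (\ref{eq:main}). \v Cap and Sala\v c
\cite{CSa1,CSa2} later gave another proof, in which $M$ is locally a quotient of
a parabolic contact geometry that is shown to be flat. Their framework also
allows torsion, but it needs the theory of normal Cartan connections and
Kostant's theorem \cite{Ko}, and it too treats type $C_n$ separately. For
single families there are direct computations; see \cite{Br} for
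Bochner-K\"ahler metrics and \cite{BC,ES} for Ricci type.

Here we write the curvature as $(L-\partial\partial_+)\rho$, where $L$ is
multiplication by $\om$ and $\partial,\partial_+$ are algebraic operators which
satisfy the K\"ahler identity $[\partial^*,L]=-\partial_+$. For a form $\psi$
with $\partial^*\psi=0$ this gives
\[
\langle(L-c\,\partial\partial_+)\psi,L\psi\rangle=\|L\psi\|^2+c\,\|\partial_+\psi\|^2 .
\]
We choose $A$ so that $\partial^*$ annihilates $dA+[\sigma,A]$. By the Bianchi
identity, the three homogeneous components of this form are then successively
annihilated by $L-c\,\partial\partial_+$ with $c=1,\frac12,\frac13$, and so they
vanish. No cases are distinguished, and no weights, eigenvalues or cohomology
groups are computed. Beyond elementary Lie theory, we use only the contact
grading of $\g$ and the existence of a compact real form.

Several ingredients are borrowed. The equations (\ref{eq:main}), the shape of
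$\sigma$ and $A$, the bundle $\Gamma_a$ and the final holonomy reduction come
from \cite{CS}, although all that we need about them is proved below. The
operator $\partial^*$ and its adjointness go back to Kostant \cite{Ko}.
Normalizing by $\partial^*$ and applying the Bianchi identity degree by degree
is standard in parabolic geometry (\cite[Section 3.1]{CSl}). Vanishing by way of
a K\"ahler identity is the method of Akizuki and Nakano \cite{AN}, which Teleman
\cite{Te} adapted to Lie algebra cohomology. Our contribution is
Lemma~\ref{lem:vanishing} and the proof of Proposition~\ref{prop:structure}.
The applications which \cite{CS} draws from Theorems A and B, namely its
Corollary~C and Theorem~D, are not revisited.

Section~\ref{sec:algebra} contains the algebra and the definition. Theorem~A is
proved in section~\ref{sec:contact} and Theorem~B in section~\ref{sec:structure}.

\section{Algebraic preliminaries}\label{sec:algebra}

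\subsection{A brief review of contact gradings}

Complete $E$ to a triple in $\g$ with $[Z,E]=2E$, $[Z,F]=-2F$ and $[E,F]=Z$. As
$E$ is a long root vector, the eigenspaces of $\ad Z$ give the {\em contact
grading} (\cite[3.2.4 and 3.2.10]{CSl})
\[
\g=\g^{-2}\oplus\g^{-1}\oplus\g^0\oplus\g^1\oplus\g^2,\qquad
\g^{-2}=\F F,\quad \g^2=\F E.
\]
The component of a $\g$-valued object $X$ in $\g^j$ is written $X_j$. Let $\h$ be
the centralizer of the triple, put $V:=\g^{-1}$, and write $x^+:=[E,x]$ for
$x\in V$. By the representation theory of $\mathfrak{sl}_2$,
\[
\g^0=\F Z\oplus\h,\qquad \p_0:=\ker\ad E=\h\oplus\g^1\oplus\g^2,
\]
the map $\ad F$ is injective on $\g^1\oplus\g^2$, and $x\mapsto x^+$ is an
isomorphism $V\to\g^1$ with inverse $\ad F$.

Scale the Killing form so that $(E,F)=1$. Then $(Z,Z)=2$, so the factor is
positive. Invariance gives $(\p_0,Z)=0$, and $(\g^i,\g^j)=0$ for $i+j\neq0$.
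Define $\om\in\Lambda^2V^*$ by $[x,y]=\om(x,y)F$. Pairing with $E$ yields
\begin{equation}\label{eq:omega}
\om(x,y)=-(x,y^+),
\end{equation}
so $\om$ is symplectic. Let $H$ be the group of automorphisms of $\g$ which fix
$E$ and $F$. Its Lie algebra is $\h$. The following lemma will allow for
disconnected structure groups.

\begin{lem}\label{lem:H}
Restriction to $V$ identifies $H$ with the normalizer of $\h$ in $\Sp(V,\om)$.
\end{lem}

\begin{proof}
The space $\g^{-1}\oplus\g^1$ and its brackets span an ideal, hence all of $\g$.
So $H$ acts faithfully on $V$, and it clearly preserves $\om$ and normalizes $\h$.

Conversely, let $k\in\Sp(V,\om)$ normalize $\h$. Extend it to $\g$ by fixing
$E,Z,F$, conjugating $\h$, and setting $k(x^+)=(kx)^+$. Then $k$ respects all
brackets in which one factor has even degree. It also preserves $(\ ,\ )$, by
(\ref{eq:omega}) and because the Killing form of $\g$ is
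$\tr_\h(\ad h\ad h')+2\tr_V(hh')$ on $\h$. The bracket of two odd elements $X,Y$
is determined by $([X,Y],S)=(X,[Y,S])$ for even $S$, so $k$ respects it too.
\end{proof}

If $\dim V\leq2$, then $\dim\h\leq3$ and $\dim\g\leq10$. Thus in both theorems
$\dim V\geq4$, {\em which we assume from now on.}

\subsection{A vanishing lemma}

Let $(e_i)$ be a basis of $V$, with dual bases $(\varepsilon^i)$ of $V^*$ and
$(e^i)$ of $\g^1$, so that $(e_i,e^j)=\delta_i^j$. Write $\iota$ for
contraction, and define operators on $\Lambda V^*\otimes\g$ by
\[
L\psi=\om\wedge\psi,\quad
\partial\psi=\sum_i\varepsilon^i\wedge[e_i,\psi],\quad
\partial_+\psi=\sum_i\varepsilon^i\wedge[e_i^+,\psi],\quad
\partial^*\psi=\sum_i\iota_{e_i}[e^i,\psi].
\]
They do not depend on the basis and commute with $H$. By (\ref{eq:omega}) we have
$\sum_i\om(e_i,y)e^i=-y^+$, which gives the {\em K\"ahler identity}
\begin{equation}\label{eq:kaehler}
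\partial^*L\psi-L\partial^*\psi
=\sum_{i,j}\om(e_i,e_j)\,\varepsilon^j\wedge[e^i,\psi]=-\partial_+\psi .
\end{equation}

The next two lemmas may be checked after complexification, so for their proofs
let $\F=\C$. The element $Z$ is semisimple with real eigenvalues, so it lies in
the real span of the coroots of some Cartan subalgebra. There is a compact real
form containing $\sqrt{-1}$ times this span (\cite[Chapter III, Theorem 6.3]{He}).
Its conjugation $\tau$ is an antilinear automorphism with $\tau Z=-Z$, and
\[
\langle X,Y\rangle:=-(X,\tau Y)
\]
is a positive definite hermitian product for which $\ad X$ has adjoint
$-\ad\tau X$. If $(e_i)$ is orthonormal, then $e^i=-\tau e_i$, and
$\iota_{e_i}$ is adjoint to $\varepsilon^i\wedge$. Therefore {\em $\partial^*$
is the adjoint of $\partial$} for the induced product on $\Lambda V^*\otimes\g$.

\begin{lem}\label{lem:vanishing}
Let $\psi\in\Lambda^kV^*\otimes\g$ with $k\leq1$, and let $c\geq0$. If
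$\partial^*\psi=0$ and $L\psi=c\,\partial\partial_+\psi$, then $\psi=0$.
\end{lem}

\begin{proof}
By (\ref{eq:kaehler}),
\[
\|L\psi\|^2=c\,\langle\partial\partial_+\psi,L\psi\rangle
=c\,\langle\partial_+\psi,\partial^*L\psi\rangle=-c\,\|\partial_+\psi\|^2\leq0.
\]
Hence $\om\wedge\psi=0$, and so $\psi=0$ because $k\leq1$ and $\dim V\geq4$.
\end{proof}

Let $\Pi X:=X-\frac12(X,Z)Z$. This projection commutes with $H$, is the identity
on $\p_0$, and is self-adjoint since $\langle X,Z\rangle=(X,Z)$.

\begin{lem}\label{lem:normalize}
For $j=1,2$, the map $\partial^*\Pi\partial:\g^j\to\g^j$ is bijective.
\end{lem}

\begin{proof}
If $b$ is in the kernel, then
$\|\Pi\partial b\|^2=\langle\partial^*\Pi\partial b,b\rangle=0$, so
$[V,b]\subset\F Z$. Thus $b$ commutes with a hyperplane of $V$. As $\dim V\geq4$,
this hyperplane contains $x,y$ with $[x,y]=F$. Hence $[F,b]=0$, and $b=0$.
\end{proof}

\subsection{Special symplectic curvature}

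For $h\in\h$ put $R_h:=Lh-\partial\partial_+h$. Explicitly, with $hx=[h,x]$,
\[
R_h(x,y)=\om(x,y)\,h+[x,(hy)^+]-[y,(hx)^+].
\]
Let $K(\h):=\{R\in\Lambda^2V^*\otimes\h\mid\partial R=0\}$ be the space of
$\h$-valued two forms which satisfy the first Bianchi identity.

\begin{prop}\label{prop:R}
The assignment $h\mapsto R_h$ is an $H$-equivariant injection of $\h$ into
$K(\h)$.
\end{prop}

\begin{proof}
The values of $R_h$ lie in $\g^0$, and $[E,R_h]=-\partial_+^2h=0$ because $h$
commutes with $[\g^1,\g^1]=\F E$. So they lie in $\h$. From
$\partial^2=L\ad F$ and $[F,\partial_+h]=\partial h$ we get $\partial R_h=0$.
Equivariance is clear, and injectivity is the case $k=0$, $c=1$ of
Lemma~\ref{lem:vanishing}.
\end{proof}

On a manifold with a $V$-valued one form $\theta$, we turn elements of
$\Lambda V^*$ into differential forms by inserting $\theta$. Forms with values
in $\g$ are bracketed by
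$[\alpha\otimes X,\beta\otimes Y]=\alpha\wedge\beta\otimes[X,Y]$. Thus
$\partial=[\theta,\cdot\,]$, $\partial_+=[\theta^+,\cdot\,]$ and
$\frac12[\theta,\theta]=\om F$. For $\F=\C$ all objects are holomorphic.

\begin{keydf}[\cite{CS}]\label{df:special}
A connection on $(M,\om)$ is {\em special symplectic, associated to $\g$}, if it
preserves an $H$-structure $B\to M$ of symplectic frames whose tautological
form $\theta$ and connection form $\eta$ satisfy
\begin{equation}\label{eq:special}
d\theta+[\eta,\theta]=0,\qquad d\eta+\tfrac12[\eta,\eta]=R_\rho
\end{equation}
for some function $\rho:B\to\h$.
\end{keydf}

By Proposition~\ref{prop:R}, the function $\rho$ is unique, equivariant and as
regular as the curvature. By Lemma~\ref{lem:H}, every structure group in
$\Sp(V,\om)$ with Lie algebra $\h$ can be enlarged to $H$, so the choice of $H$
is no restriction.

In the notation of \cite{CS}, take $E=-\frac12e_+^2$ and $F=\frac12e_-^2$. Their
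product $x\circ y$ is then the $\h$-component of $[x,y^+]$, their symplectic form
is $\frac12\om$, and their $R_h$ equals ours. Their sets $\cC$ and $\cC_a$
correspond to ours under $v\mapsto-v$.

The three kinds of connections in the introduction are recovered as in
\cite{CS}, from the known curvature spaces. In type $A_n$ the algebra $\h$ is
pseudo-unitary or general linear, in type $C_n$ it is $\mathfrak{sp}(V,\om)$, and
the other types give the special symplectic holonomy algebras. In each case
$K(\h)\cong\h\oplus\mathcal W$, where $\mathcal W$ is respectively the space of
Bochner tensors (\cite{Br}), the space of Ricci flat tensors (\cite{BC}), or zero
(\cite{MS}). Since $\mathcal W$ and $\h$ have no irreducible summand in common,
Proposition~\ref{prop:R} shows that the $R_h$ are exactly the tensors without
$\mathcal W$-component. The proofs below use only Key
Definition~\ref{df:special}.

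We record one formula which serves for both theorems. Suppose that $\theta$ is
$V$-valued, that $\eta$ and $\rho$ are $\h$-valued, and that
\begin{equation}\label{eq:shape}
\sigma=\theta+\eta+\partial_+\rho+\sigma_2,\qquad A=F+\rho+A_1+A_2 .
\end{equation}
Collecting the terms of degree $-2$, $-1$ and $0$ gives
\begin{equation}\label{eq:low}
d\sigma+\tfrac12[\sigma,\sigma]-\om A\equiv
\bigl(d\theta+[\eta,\theta]\bigr)+\bigl(d\eta+\tfrac12[\eta,\eta]-R_\rho\bigr)
\mod\g^1\oplus\g^2 .
\end{equation}

\section{Special symplectic connections from contact manifolds}\label{sec:contact}

Let $G$ be the group of automorphisms of $\g$ which preserve $\cC$. It contains
$H$, and its identity component is the adjoint group. The stabilizer of $[E]$
has Lie algebra $\g^0\oplus\g^1\oplus\g^2$, so $\dim\cC=\dim V+1$. For $a\in\g$
put
\[
\Gamma_a:=\{g\in G\mid g^{-1}a\in F+\p_0\}.
\]

\begin{lem}\label{lem:Gamma}
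The map $\pi(g):=[gE]$ makes $\Gamma_a$ a principal $H$-bundle over $\cC_a$.
\end{lem}

\begin{proof}
Clearly $\Gamma_aH=\Gamma_a$. For $g\in\Gamma_a$ we have $(a,gE)=1$ and
$[gE,a]=gZ$. Hence $\pi(g)$ lies in $\cC_a$ and determines both $gE$ and $gZ$.
An automorphism which fixes $E$ and $Z$ preserves $\g^{-2}$ and so fixes $F$.
Thus each nonempty fiber is one $H$-orbit.

It remains to find local sections. Take any local section $g$ of $G\to\cC$ over
$\cC_a$. Multiplying it on the right by a suitable $\exp(tZ)$, we make
$(g^{-1}a)_{-2}=F$. A further factor $\exp y$ with $y\in\g^1$ adds $[F,y]$ to the
component of degree $-1$, so we can remove that component. A last factor
$\exp(tE)$ adds $-tZ$ in degree $0$ and changes nothing below, so we reach
$F+\p_0$. All three factors fix $[E]$ and depend smoothly on the point.
\end{proof}

\begin{thm}\label{thm:model}
Let $\mu=g^{-1}dg$ be the Maurer-Cartan form, and define on $\Gamma_a$
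\[
A:=g^{-1}a,\qquad \kappa:=-(\mu,E),\qquad \sigma:=\mu+\kappa A.
\]
Then $\sigma$ and $A$ have the form (\ref{eq:shape}), the equations
(\ref{eq:main}) and (\ref{eq:special}) hold, and $d\kappa=\om$.
\end{thm}

\begin{proof}
We have $dA=-[\mu,A]=-[\sigma,A]$, and so by the Maurer-Cartan equation
\begin{equation}\label{eq:MC}
d\sigma+\tfrac12[\sigma,\sigma]=d\kappa\,A-\kappa\wedge(dA+[\mu,A])=d\kappa\,A .
\end{equation}
The choice of $\kappa$ makes $\sigma_{-2}=0$. Put $\theta:=\sigma_{-1}$,
$\eta:=\sigma_0$ and $\rho:=A_0$. The form $[\sigma,A]=-dA$ takes values in
$\p_0$, so its components of degree $-2$ and $-1$ vanish:
\[
[\eta,F]=0,\qquad [\sigma_1,F]+[\theta,\rho]=0.
\]
The first equation says that $\eta$ is $\h$-valued. Applying $\ad E$ to the
second gives $\sigma_1=\partial_+\rho$. This is (\ref{eq:shape}). In degree $-2$,
equation (\ref{eq:MC}) reads $d\kappa=\om$. So (\ref{eq:main}) holds, and
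(\ref{eq:special}) follows from (\ref{eq:low}).
\end{proof}

\begin{proof}[Proof of Theorem A]
Let $q:\pi^{-1}(U)\to M_U$ be the projection, and let $\xi$ generate the left
action of $T_a$ on $\Gamma_a$. Then $\mu(\xi)=A$, $\kappa(\xi)=-1$ and
$\sigma(\xi)=0$. For any tangent vector $X$ we thus have
$\sigma(X)=\mu(X+\kappa(X)\xi)$. Hence $\theta(X)=0$ if and only if
$d\pi(X+\kappa(X)\xi)=0$, and since $\theta(\xi)=0$ and $\kappa$ vanishes on
the fibers of $\pi$,
\begin{equation}\label{eq:kernel}
\ker\theta=\ker dq .
\end{equation}
So $s^*\theta$ is a coframe on $M_U$ for every local section $s$ of $q$.

The fibers of $U\to M_U$ are flow lines of $a^*$. By the implicit function
theorem and Lemma~\ref{lem:Gamma}, any other section is therefore locally of the
form $s'=\exp(ta)\,s\,k$, with smooth functions $t$ and $k$ taking values in $\F$
and $H$. Then
\[
s'^*\kappa=s^*\kappa-dt,\qquad s'^*\sigma=k^{-1}(s^*\sigma)+k^{-1}dk .
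\]
Consequently the coframes $s^*\theta$ define an $H$-structure on $M_U$, and the
forms $s^*\eta$ define a connection on it. This connection is special symplectic
by Theorem~\ref{thm:model}.

Finally, $-\kappa$ descends to the contact form $b^*\mapsto(b,gE)$ on $\cC_a$,
which has the value $1$ on $a^*$. As $d\kappa=\om$, the parallel symplectic form
is the one obtained by reduction.
\end{proof}

\section{The structure equations}\label{sec:structure}

We now start from an arbitrary special symplectic connection and recover
(\ref{eq:main}).

\begin{prop}\label{prop:structure}
Let $B\to M$ carry a special symplectic connection of class $C^4$. Then there are
$H$-equivariant functions $A_1:B\to\g^1$ and $A_2:B\to\g^2$ such that
\[
A:=F+\rho+A_1+A_2,\qquad \sigma:=\theta+\eta+\partial_+\rho+\tfrac12\partial_+A_1
\]
are of class $C^2$ and satisfy (\ref{eq:main}).
\end{prop}

\begin{proof}
At first let $A_1$ and $A_2$ be any equivariant functions, of class $C^2$ and
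$C^1$ respectively. Put
\[
D:=d+[\sigma,\cdot\,],\qquad \Omega:=d\sigma+\tfrac12[\sigma,\sigma],\qquad
\Psi:=DA,\qquad W:=\Omega-\om A .
\]
Then $D$ is a graded derivation of the bracket, $D^2=[\Omega,\cdot\,]$ and
$D\Omega=0$. Since $A$ is equivariant and $\sigma-\eta$ is equivariant and
horizontal, the forms $\Psi$ and $W$ are horizontal. We regard them as functions
with values in $\Lambda V^*\otimes\g$, and we want both to vanish. By
(\ref{eq:special}) and (\ref{eq:low}), $W$ takes values in $\g^1\oplus\g^2$.

\medskip\noindent
{\em Step 1: Two identities.} Regard $E$ and $Z$ as constant functions. Then
$DE=-\theta^+$, and since $[\theta^+,F]=-\theta$,
\[
DZ=[\sigma,Z]=\theta-\partial_+\rho-\partial_+A_1=[DE,A].
\]
On the other hand $Z=[E,A]$, so $DZ=[DE,A]+[E,\Psi]$. Hence $\Psi$ takes values
in $\p_0$. Applying $D$ to $DZ=[DE,A]$ and using
$[\Omega,E]=\om[A,E]=-\om Z$, we find
\[
[\Omega,Z]=[[\Omega,E],A]-[DE,\Psi]=[\om A,Z]+\partial_+\Psi .
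\]
Together with $D\Omega=0$ and $d\om=0$, this yields
\begin{equation}\label{eq:two}
[W,Z]=\partial_+\Psi,\qquad DW=-L\Psi .
\end{equation}

\noindent
{\em Step 2: The choice of $A_1$ and $A_2$.} As $\Psi=\Pi\Psi$ and
$\Pi[\sigma_2,F]=0$, we have
\[
\Psi_0=d\rho+[\eta,\rho]+\Pi\partial A_1,\qquad
\Psi_1=dA_1+[\eta,A_1]+[\partial_+\rho,\rho]+\Pi\partial A_2 .
\]
By Lemma~\ref{lem:normalize} there is a unique $A_1$ with $\partial^*\Psi_0=0$,
and then a unique $A_2$ with $\partial^*\Psi_1=0$. Each is obtained by applying
a fixed $H$-equivariant linear map to the other terms on its right hand side.
Since $\rho$ is $C^3$, they are equivariant and of class $C^2$ and $C^1$. Also
$\partial^*\Psi_2=0$, because $[\g^1,\g^2]=0$.

\medskip\noindent
{\em Step 3: Vanishing.} Let $j\in\{0,1,2\}$, and suppose that $W_i=0$ for all
$i\leq j$, as is the case for $j=0$. Then $(DW)_j=\partial W_{j+1}$, and
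(\ref{eq:two}) gives
\[
W_{j+1}=-\frac1{j+1}\,\partial_+\Psi_j,\qquad
L\Psi_j=-\partial W_{j+1}=\frac1{j+1}\,\partial\partial_+\Psi_j .
\]
By Lemma~\ref{lem:vanishing}, $\Psi_j=0$, and hence $W_{j+1}=0$. By induction,
$\Psi=0$ and $W=0$. Finally, $dA=-[\sigma,A]$ shows that $A$ is of class $C^2$.
\end{proof}

\begin{proof}[Proof of Theorem B]
Form the principal $G$-bundle $P:=B\times_HG\supset B$. The form $\sigma$ of
Proposition~\ref{prop:structure} is $H$-equivariant and agrees with $\eta$ on
vertical vectors, so it extends to a principal connection on $P$. The function
$A$ extends to an equivariant function without zeros. We keep the same letters,
and (\ref{eq:main}) holds on $P$ by equivariance.

Consider the $G$-invariant $C^2$ distribution
\[
\cF:=\{X\in TP\mid\sigma(X)\in\F A\}
\]
of rank $\dim M+1$. On $\cF$, the equations (\ref{eq:main}) reduce to $dA=0$ and
$d\sigma=\om A$. For sections $X,Y$ of $\cF$, it follows that
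$\sigma([X,Y])=X\sigma(Y)-Y\sigma(X)-d\sigma(X,Y)$ is a multiple of $A$. Thus
$\cF$ is integrable. Let $\hat M$ be a leaf, $a$ the constant value of $A$ on it,
and $\hat T:=\{g\in G\mid\hat Mg=\hat M\}$.

The leaf contains every horizontal curve which meets it, so $\hat M\to M$ is a
surjective submersion. Since $G$ permutes the leaves, $\hat T$ acts simply
transitively on each fiber. This group fixes $a$ and contains $T_a$, whose orbits
are open in the one dimensional fibers. A leaf is second countable, so
$\hat T/T_a$ is countable. Hence $\hat T$ is a one dimensional Lie group with
identity component $T_a$, and $\hat M\to M$ is a principal $\hat T$-bundle. On it,
$\sigma$ restricts to a principal connection $\hat\kappa\,a$, and
$d\hat\kappa=\om$. This proves the first part.

If $[b,g]\in\hat M$, then $ga=A(b)\in F+\p_0$, so $g^{-1}\in\Gamma_a$. We may
therefore define
\[
\hat\imath:\hat M\longrightarrow\cC_a,\qquad \hat\imath([b,g]):=[g^{-1}E].
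\]
This map is equivariant for the left action $t\cdot p=pt^{-1}$ of $T_a$.

Let $\hat s$ be a local section of $\hat M$ through a given point, let $s$ be a
local section of $B$, and write $s=\hat s\gamma$. Then $\gamma$ takes values in
$\Gamma_a$ and $\hat\imath\circ\hat s=\pi\circ\gamma$. The transformation rule
for connection forms gives
\[
s^*\sigma=\gamma^*\mu+(\hat s^*\hat\kappa)\,\gamma^{-1}a .
\]
The left hand side has no component of degree $-2$, which forces
$\hat s^*\hat\kappa=\gamma^*\kappa$. Writing $\sigma^a$ for the form of
Theorem~\ref{thm:model}, we conclude that
\begin{equation}\label{eq:compare}
s^*\sigma=\gamma^*\sigma^a .
\end{equation}

Shrink the domain so that $\pi\circ\gamma$ maps into a regular set, and put
$\imath:=q\circ\gamma$. By (\ref{eq:kernel}) and the degree $-1$ part of
(\ref{eq:compare}), $\imath$ is a local diffeomorphism. Thus
$\gamma\circ\imath^{-1}$ is a local section of $q$, and the parts of degree $-1$
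and $0$ of (\ref{eq:compare}) say that $\imath$ carries the coframe and
connection form of $\nabla$ to those of Theorem~A. Finally,
\[
\hat\imath\bigl(\exp(ta)\cdot\hat s(m)\bigr)=\exp(ta)\,\pi(\gamma(m)).
\]
So $\hat\imath$ induces $\imath$ on the local quotients, and it is itself a local
diffeomorphism because $a^*$ has no zeros on $\cC_a$.
\end{proof}

\end{document}
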